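\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global wellposedness for the 3-D anisotropic
Navier-Stokes equations in $B^{-1+\frac2p,\frac12}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of T. Zhang and D. Fang on the global
wellposedness of the 3-D anisotropic Navier-Stokes equations in the scaling
invariant spaces $B^{-1+\frac2p,\frac12}_p$, $2\le p<\infty$. The a priori
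bound comes from interpolation between two plain energy estimates for the
vertical transport. Uniqueness comes from one energy identity, estimated on
each vertical line by Fourier transform. The paradifferential commutator
estimates of the earlier proofs are not needed, and the smallness constant
is independent of $p$.
\end{abstract}

\section{Introduction}
\subsection{The anisotropic Navier-Stokes equations}
We consider, for $x=(x_h,x_3)\in\R^2\times\R$, the system
\begin{equation}\label{ANS}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u-Au=-\nabla P,\qquad A:=\nu_h\Delta_h+\nu_3\partial_3^2,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where $\nu_h>0$, $\nu_3\ge0$ and $\Delta_h=\partial_1^2+\partial_2^2$. It
models geophysical flows, whose turbulent diffusion is much weaker in the
vertical direction, and it is invariant under
$u\mapsto\lambda u(\lambda^2t,\lambda x)$. The difficulty is that, when
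$\nu_3=0$, no smoothing compensates for the vertical derivative in
$u\cdot\nabla u$.

Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed solutions
with more than half a vertical derivative in $L^2$. Iftimie \cite{If} proved
their uniqueness by estimating the difference of two solutions in
$H^{0,-\frac12}=L^2_h(H^{-\frac12}_v)$. Paicu \cite{Pa} reached the scaling
invariant space $B^{0,\frac12}$, where the estimate of the difference loses a
double logarithm and is closed by Osgood's argument. Chemin and P. Zhang
\cite{CZ} extended the theory to $B^{-\frac12,\frac12}_4$; see also
\cite[Chapter 6]{BCD}. T. Zhang and Fang \cite{ZF} then treated
$B^{-1+\frac2p,\frac12}_p$ for every finite $p\ge2$, under a nonlinear
smallness condition in the spirit of Chemin and Gallagher \cite{CG}. Their
theorem admits data oscillating at frequency $\varepsilon^{-1}$ with amplitude
$\varepsilon^{-\alpha}$, for any $\alpha<1$. Among later works, Liu, Paicu
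and P. Zhang \cite{LPZ} obtained global solutions when
$|D_h|^{-1}\partial_3u_0$ is small. Recently Burq, N. Liu and P. Zhang
\cite{BLZ} proved that the flow is continuous in $B^{0,\frac12}$, using a new
version of the double logarithmic estimate.

The proofs at critical regularity that we know of localize the nonlinear
equation at each vertical frequency and estimate the terms of Bony's
decomposition one by one, first for the solution and then for the difference
of two solutions. Our goal is to prove the theorem of Zhang and Fang without
these two computations.

\subsection{Statement of the result}
Fix $\varphi\in\mathcal D((\frac34,\frac83))$ with
$\sum_{j\in\Z}\varphi(2^{-j}\tau)=1$ for $\tau>0$, and put
$\chi=1-\sum_{j\ge0}\varphi(2^{-j}\cdot)$. Let $\Delta^h_k$, $\Delta^v_l$,
$S^h_k$, $S^v_l$ be the Fourier multipliers with symbols
$\varphi(2^{-k}|\xi_h|)$, $\varphi(2^{-l}|\xi_3|)$, $\chi(2^{-k}|\xi_h|)$,
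$\chi(2^{-l}|\xi_3|)$. We write $a_{k,l}=\Delta^h_k\Delta^v_la$. On a time
interval $(0,T)$, $T\le\infty$, we set $X^{r,q}=L^r_T(L^q_h(L^2_v))$, and we
define the energy space $E$ by
$$
\|a\|_E=\|a\|_{X^{\infty,2}}+\nu_h^{\frac12}\|\nabla_ha\|_{X^{2,2}}
+\nu_3^{\frac12}\|\partial_3a\|_{X^{2,2}}.
$$
The next two definitions are those of \cite{ZF}. We abbreviate
$B^{-1+\frac2p,\frac12}_p$ to $B_p$.

\begin{defn}\label{D1}
For $2\le p<\infty$, the spaces $B_p$ and $B_p(T)$ are the completions of
$\mathcal S(\R^3)$ and $C^\infty([0,T];\mathcal S(\R^3))$ for the norms
\begin{align*}
\|a\|_{B_p}&=\sum_{l\in\Z}2^{\frac l2}\Big[\Big(\sum_{k\ge l-1}
2^{(\frac4p-2)k}\|a_{k,l}\|^2_{L^p_h(L^2_v)}\Big)^{\frac12}
+\|S^h_{l-1}\Delta^v_la\|_{L^2}\Big],\\
\|a\|_{B_p(T)}&=\sum_{l\in\Z}2^{\frac l2}\Big(\sum_{k\ge l-1}
2^{(\frac4p-2)k}\big(\|a_{k,l}\|^2_{X^{\infty,p}}
+(\nu_h4^k+\nu_34^l)\|a_{k,l}\|^2_{X^{2,p}}\big)\Big)^{\frac12}\\
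&\quad+\sum_{l\in\Z}2^{\frac l2}\|S^h_{l-1}\Delta^v_la\|_{E}.
\end{align*}
An element $a$ is identified with the distribution $a_{hh}+a_{ll}$, where
$$
a_{hh}=\sum_l\sum_{k\ge l-1}a_{k,l},\qquad
a_{ll}=\sum_lS^h_{l-1}\Delta^v_la.
$$
\end{defn}

\begin{defn}
For $u_0\in B_p$, we put $u_F=e^{tA}(u_0)_{hh}$ and
$$
[u_0]_{E^p_\infty}=\|u_0\|_{B_p}+\sum_{l\in\Z}2^{\frac l2}
\int_0^\infty\|\Delta^v_l(u_F\cdot\nabla u_F)\|_{L^2}\,dt.
$$
\end{defn}

Solutions are understood in the usual weak sense, with divergence free test
fields of compact support. This makes sense in $B_p(T)$ by Lemma \ref{Lemb}
below.

\begin{thm}[{\cite[Theorem 1.1]{ZF}}]\label{main}
There are constants $c,C>0$, independent of $p\in[2,\infty)$, $\nu_h$ and
$\nu_3$, with the following property. For every divergence free $u_0\in B_p$
with $[u_0]_{E^p_\infty}\le c\nu_h$, the system \eqref{ANS} has exactly one
solution $u\in B_p(\infty)\cap C([0,\infty);B_p)$, and
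\begin{equation}\label{bound}
\|u\|_{B_p(\infty)}\le C[u_0]_{E^p_\infty}.
\end{equation}
Moreover, if $\nu_3>0$, any two solutions $u_1,u_2\in B_p(T)$ whose data
satisfy $u_{01}-u_{02}\in L^2$ obey
\begin{multline}\label{stab}
\|u_1-u_2\|_{L^\infty_T(L^2)}\le\|u_{01}-u_{02}\|_{L^2}\\
\times\exp\Big\{C_p\nu_h^{-1}\big(\nu_h^{-\frac{p+1}{p-1}}
+\nu_3^{-\frac{p+1}{p-1}}\big)
\big(\|u_1\|_{B_p(T)}+\|u_2\|_{B_p(T)}\big)^{\frac{2p}{p-1}}\Big\},
\end{multline}
where $C_p$ depends only on $p$.
\end{thm}

\begin{rem}
The bound \eqref{bound} expresses the independence of $\nu_3$ asserted in
\cite{ZF}. The estimates of \cite{ZF} allow all constants to depend on $p$.
\end{rem}

\subsection{Structure of the proof of Theorem \ref{main}}
Section \ref{S2} contains a product law and two embeddings. The embeddings
are essentially those of \cite{CZ,ZF}, and we prove them again.

In Section \ref{S3} we construct $u=u_F+w$, as in \cite{CZ,ZF}. We keep only
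the vertical transport $u^3\partial_3$ in the linear operator. By the relation
$\partial_3u^3=-\dv_hu^h$, already exploited in \cite{CDGG}, this operator
obeys the same energy estimate for the unknown and for its vertical
derivative. The critical estimate follows by interpolation. To interpolate we
split the data of a linear equation into dyadic pieces, as Vishik \cite{Vi}
and Hmidi and Keraani \cite{HK} did for other transport problems. Once
$\partial_3u_F$ is written as a horizontal divergence, all the other terms
fall under one product law.

In Section \ref{S4} we first show, by a Neumann series, that the difference
of two solutions has finite energy. This one step replaces Theorem 4.1 and
Lemma 4.3 of \cite{ZF}. We then use Iftimie's norm $H^{0,-\frac12}$, and
symmetrize the vertical transport in Fourier variables as in \cite{If}. The
double logarithmic inequality that we reach is Paicu's \cite{Pa}; what is
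simpler is its derivation. Every nonlinear term is bounded by the same
integral over $\R^2$, and each logarithm comes from one frequency cut in the
manner of Brezis and Gallouet \cite{BG}. This replaces the long case analysis
of \cite[Lemma 4.2]{ZF}.

Section \ref{S5} proves \eqref{stab} by the classical energy argument, as in
\cite{ZF}.

\medskip
\noindent\textit{Notations.} Replacing $u$ by $\nu_h^{-1}u(t/\nu_h,x)$ changes
the viscosities to $(1,\nu_3/\nu_h)$, divides $[u_0]_{E^p_\infty}$ and
$\|u\|_{B_p(T)}$ by $\nu_h$, and preserves the exponent in \eqref{stab}.
\emph{We therefore take $\nu_h=1$.} The sign $\lesssim$ hides constants
depending only on $\varphi$. We write $(\cdot|\cdot)$ for the $L^2(\R^3)$
product and $\PP$ for the Leray projector, and
$\dv(a\otimes b)=\sum_i\partial_i(a^ib)$. For $q\in[2,\infty]$, the exponent
$q^*$ is given by $\frac1q+\frac1{q^*}=\frac12$.

\section{Anisotropic Littlewood-Paley estimates}\label{S2}
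We use Bernstein's inequalities in $x_h$ (dimension $d=2$) and in $x_3$
($d=1$); see \cite[Section 2.1]{BCD}. If the spectrum lies in a ball of size
$2^k$, a derivative costs a factor $C2^k$, and passing from $L^{q_1}$ to
$L^{q_2}$, $q_1\le q_2$, costs $C2^{dk(1/q_1-1/q_2)}$. If it lies in a ring of
size $2^k$, a smooth homogeneous multiplier of degree $s$ costs $C2^{ks}$, and
the heat flow is bounded by $Ce^{-c_0t4^k}$. These are convolution estimates,
so they hold in mixed norms.

The Gagliardo-Nirenberg inequality on $\R^2$, applied to
$x_h\mapsto\|z(x_h,\cdot)\|_{L^2_v}$, gives for $2\le m<\infty$
\begin{equation}\label{GN}
\|z\|_{L^m_h(L^2_v)}\le C_m\|z\|_{L^2}^{\frac2m}
\|\nabla_hz\|_{L^2}^{1-\frac2m},\qquad\text{hence }E\subset X^{m^*,m},
\end{equation}
with $C_m\lesssim1$ for $m\le4$. Let $\|g\|_{E'}$ be the supremum of
$|\int_0^T(g|z)dt|$ over $\|z\|_E\le1$. If $z(0)\in L^2$ and
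$g\in X^{1,2}+\dv_hX^{2,2}$, the solution of $z_t-Az=g$ is continuous in
$L^2$ and satisfies the energy estimate
\begin{equation}\label{heat}
\|z\|_E\lesssim\|z(0)\|_{L^2}+\|g\|_{E'}.
\end{equation}

\begin{defn}
If $X$ is one of $L^2$, $X^{r,q}$, $E$, $E'$, then $\B X$ is the space of
those $a$ such that $S^v_la\to0$ in distributions as $l\to-\infty$ and
$$
\|a\|_{\B X}:=\sum_{l\in\Z}2^{\frac l2}\|\Delta^v_la\|_X<\infty.
$$
For functions of $x_3$ alone we write
$\B=\B L^2(\R)=\dot B^{\frac12}_{2,1}(\R)$. We also set $Y_q=\B X^{q^*,q}$.
\end{defn}

Thus $\B L^2(\R^3)=B^{0,\frac12}$, which is contained in $B_p$ by Bernstein's
inequality, and $\B E\subset Y_4$ by \eqref{GN}. The Cauchy-Schwarz and
Minkowski inequalities give
\begin{equation}\label{wiener}
\|\hat a\|_{L^1(\R)}+\||\xi|^{\frac12}\hat a\|_{L^2(\R)}\lesssim\|a\|_\B,
\qquad \B X^{r,q}\subset L^r_T(L^q_h(\B))\subset L^r_T(L^q_h(L^\infty_v)).
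\end{equation}
Summing separately over $l\le j$ and $l>j$, we get the interpolation
inequality
\begin{equation}\label{interp}
\|a\|_{\B X}\lesssim2^{\frac j2}\|a\|_X+2^{-\frac j2}\|\partial_3a\|_X,
\qquad j\in\Z.
\end{equation}

\begin{lem}\label{Lprod}
For $4\le q\le\infty$,
$$
\|az\|_{X^{2,2}}+\|a\nabla_hz\|_{E'}+\|z\nabla_ha\|_{E'}
\lesssim\|a\|_{Y_q}\|z\|_E.
$$
The same holds with $\B X^{2,2}$, $\B E'$, $\B E$ in place of $X^{2,2}$,
$E'$, $E$.
\end{lem}
\begin{proof}
Let $X,X_1,X_2$ be spaces $X^{r,s}$ whose exponents are related as in
H\"older's inequality. Then
\begin{equation}\label{alg}
\|ab\|_X\lesssim\|a\|_{\B X_1}\|b\|_{X_2},\qquad
\|ab\|_{\B X}\lesssim\|a\|_{\B X_1}\|b\|_{\B X_2}.
\end{equation}
The first bound follows from \eqref{wiener}. For the second, apply the first
and \eqref{interp} to each term of the telescoping sum
$ab=\sum_j(S^v_ja\,\Delta^v_jb+\Delta^v_ja\,S^v_{j+1}b)$, whose $j$-th term
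has spectrum in $|\xi_3|\lesssim2^j$.

By \eqref{GN}, $E\subset X^{q,q^*}$, and by duality
$X^{q',(q^*)'}\subset E'$. Now use \eqref{alg} with $X_1=X^{q^*,q}$, taking
$X_2=X^{q,q^*}$ for $az$ and $X_2=X^{2,2}$ for $a\nabla_hz$. Finally,
$z\nabla_ha=\nabla_h(az)-a\nabla_hz$.
\end{proof}

\begin{lem}\label{Lemb}
We have $\|a\|_{Y_{2p}}\le C_p\|a\|_{B_p(T)}$.
\end{lem}
\begin{proof}
The part $S^h_{l-1}\Delta^v_la$ of $\Delta^v_la$ is controlled by \eqref{GN}.
For the other part, fix $l$ and put
$$
\alpha=\sup_{k\ge l-1}2^{(\frac2p-1)k}\|a_{k,l}\|_{X^{\infty,p}},\qquad
\beta(t)=\sup_{k\ge l-1}2^{\frac{2k}p}\|a_{k,l}(t)\|_{L^p_h(L^2_v)}.
$$
Bernstein's inequality gives
$$
\sum_{k\ge l-1}\|a_{k,l}(t)\|_{L^{2p}_h(L^2_v)}
\lesssim\sum_{k\in\Z}\min\big(2^{(1-\frac1p)k}\alpha,\,2^{-\frac kp}\beta(t)\big)
\le C_p\alpha^{\frac1p}\beta(t)^{1-\frac1p}.
$$
Since $(2p)^*=\frac{2p}{p-1}$, the $L^{(2p)^*}_T$ norm of the right side is at
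most $C_p(\alpha+\|\beta\|_{L^2_T})$. Bound the suprema in $k$ by $\ell^2$
norms, multiply by $2^{l/2}$ and sum over $l$.
\end{proof}

\begin{lem}\label{Lfree}
Let $u_0\in B_p$ and $G=\nabla_h\Delta_h^{-1}\partial_3u_F$, so that
$\partial_3u_F=\dv_hG$. Then
$$
\|u_F\|_{B_p(\infty)}+\|u_F\|_{Y_\infty}+\|G\|_{Y_\infty}
\lesssim\|u_0\|_{B_p}.
$$
Moreover $u_F\in C([0,\infty);B_p)$, and $u_F(t),\nabla u_F(t)\in
L^\infty_h(\B)$ for $t>0$.
\end{lem}
\begin{proof}
For $k\ge l-1$, let $U_{k,l}=e^{tA}(u_0)_{k,l}$ and
$d_{k,l}=2^{(\frac2p-1)k}\|(u_0)_{k,l}\|_{L^p_h(L^2_v)}$. Then
\begin{equation}\label{decay}
2^{-k}\|U_{k,l}(t)\|_{L^\infty_h(L^2_v)}
\lesssim2^{(\frac2p-1)k}\|U_{k,l}(t)\|_{L^p_h(L^2_v)}
\lesssim e^{-c_0t(4^k+\nu_34^l)}d_{k,l}.
\end{equation}
The multiplier $a\mapsto a_{hh}$ is bounded on $L^2$, and on each block it is
a sum of at most nine operators $\Delta^h_{k'}\Delta^v_{l'}$. So the bound in
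$B_p(\infty)$ follows by integrating \eqref{decay} and applying \eqref{heat}
to $S^h_{l-1}\Delta^v_lu_F$. Continuity follows by dominated convergence.
Next, expanding the square,
$$
\int_0^\infty\Big(\sum_k\|U_{k,l}\|_{L^\infty_h(L^2_v)}\Big)^2dt
\lesssim\sum_{k,k'}\frac{2^{k+k'}}{4^k+4^{k'}}\,d_{k,l}d_{k',l}
\lesssim\sum_kd_{k,l}^2.
$$
With \eqref{interp}, this bounds $u_F=\sum U_{k,l}$ in $Y_\infty$. It also
bounds $G$, because $\nabla_h\Delta_h^{-1}\partial_3$ costs
$C2^{l-k}\lesssim1$ on $U_{k,l}$. The last assertion follows by summing
\eqref{decay} at a fixed $t>0$.
\end{proof}

\section{The proof of the existence}\label{S3}
\begin{thm}\label{Tex}
If $u_0\in B_p$ is divergence free and $[u_0]_{E^p_\infty}\le c$, with $c$
small enough, then \eqref{ANS} has a solution
$u\in B_p(\infty)\cap C([0,\infty);B_p)$ which satisfies \eqref{bound} and
$u-u_F\in\B E$ on $(0,\infty)$.
\end{thm}

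Put $w_0=(u_0)_{ll}$ and $f=-u_F\cdot\nabla u_F$. By \eqref{alg},
$u_F\otimes u_F\in\B X^{1,\infty}$, so $f$ is the sum of its vertical blocks.
By definition,
$$
\sum_j2^{\frac j2}\alpha_j\lesssim[u_0]_{E^p_\infty},\qquad\text{where }
\alpha_j:=\|\Delta^v_jw_0\|_{L^2}+\|\Delta^v_jf\|_{X^{1,2}}.
$$
Let $J_n$ be the composition of $\PP$ with the sharp Fourier cut-off to
$\{|\xi|\le n,\ |\xi_3|\ge\frac1n\}$, and let $L^2_n=J_nL^2$. On $L^2_n$ the
norms of $L^2$ and $\B L^2$ are equivalent. We approximate $w=u-u_F$ by the
solution of
\begin{equation}\label{approx}
\partial_tw_n-Aw_n+J_n\dv F(w_n)=J_nf,\qquad w_n(0)=J_nw_0,
\end{equation}
where $F(w)=(u_F+w)\otimes w+w\otimes u_F$. Since
$u_F\in L^2(\R^+;L^\infty)$, this is an ordinary differential equation in
$L^2_n$ with coefficients locally integrable in time. All the uniform
bounds come from the following linear estimate, whose proof we postpone.

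\begin{prop}\label{Plin}
There is an absolute constant $\varepsilon_0>0$ with the following property.
Let $T<\infty$ and $b\in C([0,T];L^2_n)$, and suppose that
$\|u_0\|_{B_p}+\|b\|_{Y_4}\le\varepsilon_0$. For $z_0\in L^2_n$ and
$g\in L^1_T(L^2_n)$, the solution $z\in C([0,T];L^2_n)$ of
\begin{equation}\label{lin}
z_t-Az+J_n\big((u_F+b)\cdot\nabla z+z\cdot\nabla u_F\big)=g,\qquad z(0)=z_0,
\end{equation}
satisfies
$$
\|z\|_E\lesssim\|z_0\|_{L^2}+\|g\|_{X^{1,2}},\qquad
\|z\|_{\B E}\lesssim\|z_0\|_{\B L^2}+\|g\|_{\B X^{1,2}}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{Tex}]
\textit{Step 1. Uniform bounds.} Let $c\le\varepsilon_0/2$. The norm of $w_n$
in $Y_4$ on $(0,T)$ is continuous in $T$ and vanishes at $T=0$. As long as it
is at most $\varepsilon_0/2$, Proposition \ref{Plin} with $b=w_n$ gives
\begin{equation}\label{unif}
\|w_n\|_{Y_4}\lesssim\|w_n\|_{\B E}\lesssim[u_0]_{E^p_\infty}\le c.
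\end{equation}
For $c$ small the value $\varepsilon_0/2$ is never reached. So $w_n$ is
global and \eqref{unif} holds with $T=\infty$.

A bounded sequence in $\B$ may converge locally to a nonzero constant, so we
also control the low frequencies. Keep $b=w_n$ and write $w_n=\sum_jz_j$,
where $z_j$ solves \eqref{lin} with data $J_n\Delta^v_jw_0$ and
$J_n\Delta^v_jf$. Then $\|z_j\|_E\lesssim\alpha_j$ and
$\|z_j\|_{\B E}\lesssim2^{j/2}\alpha_j$. By \eqref{interp},
\begin{equation}\label{tight}
\sup_n\|S^v_mw_n\|_{\B E}\lesssim\sum_j2^{\frac12\min(j,m)}\alpha_j
\longrightarrow0\qquad(m\to-\infty).
\end{equation}

\textit{Step 2. The limit.} By Lemmas \ref{Lprod} and \ref{Lfree}, $F(w_n)$ is
bounded in $\B X^{2,2}$. The $J_n$ are uniformly bounded on $\B X^{r,2}$.
Hence, by \eqref{wiener}, $w_n$ is bounded in $L^2_T(H^{1/2}_{loc})$ and
$\partial_tw_n$ in $L^1_T(H^{-2}_{loc})$, for every finite $T$. By the
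Aubin-Lions lemma \cite[Corollary 4]{Si}, these two bounds imply that a
subsequence converges to some $w$ in $L^2_{loc}([0,\infty)\times\R^3)$. The
sequences $w_n$ and $F(w_n)$ are bounded in $L^2_T(L^2_h(L^\infty_v))$, so they
converge to $w$ and $F(w)$ against Schwartz functions too. By \eqref{unif},
\eqref{tight} and Fatou's lemma, $w\in\B E$ and
$$
\|w\|_{\B E}+\|F(w)\|_{\B X^{2,2}}\lesssim[u_0]_{E^p_\infty}.
$$
If $\hat\phi\in\mathcal D(\{\xi_3\ne0\})$, then $J_n\phi=\PP\phi\in\mathcal S$
for large $n$. Testing \eqref{approx} with such $\phi$, we find
\begin{equation}\label{block}
(\partial_t-A)\Delta^v_lw=\PP\Delta^v_l\big(f-\dv F(w)\big),\qquad
\Delta^v_lw(0)=\Delta^v_lw_0.
\end{equation}
Summing over $l$ shows that $u=u_F+w$ solves \eqref{ANS}.

\textit{Step 3. The norm of $B_p(\infty)$.} By \eqref{block} each
$\Delta^v_lw$ is continuous in $L^2$. As $w\in\B E$, it follows that $w$ is
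continuous in $\B L^2\subset B_p$. For $k\ge l-1$ we have
$|\xi|\lesssim|\xi_h|$ on the spectrum of $w_{k,l}$, so \eqref{heat} gives
$$
\|w_{k,l}\|_E\lesssim\|(w_0)_{k,l}\|_{L^2}+\|f_{k,l}\|_{X^{1,2}}
+\|F(w)_{k,l}\|_{X^{2,2}}.
$$
By Plancherel's theorem and Minkowski's inequality, the $\ell^2_k$ norm of the
right side is $\lesssim\alpha_l+\|\Delta^v_lF(w)\|_{X^{2,2}}$. With
Bernstein's inequality we obtain
$$
\|w\|_{B_p(\infty)}\lesssim\|w\|_{B_2(\infty)}\lesssim[u_0]_{E^p_\infty}.
$$
Truncation and mollification show that $w$ lies in the completion
$B_2(\infty)\subset B_p(\infty)$. The same applies to $u_F$ when
$u_0\in\mathcal S$, so $u_F\in B_p(\infty)$ in general by density. Lemma
\ref{Lfree} now gives \eqref{bound} and the continuity of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
Let $v=u_F+b$. We first keep only the vertical transport:
\begin{equation}\label{vert}
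z_t-Az+J_n(v^3\partial_3z)=g,\qquad z(0)=z_0.
\end{equation}
Then $\zeta=\partial_3z$ solves
$\zeta_t-A\zeta+J_n\partial_3(v^3\zeta)=\partial_3g$. Since $\dv v=0$,
$$
(v^3\partial_3z|z)=-(v^h\cdot\nabla_hz|z),\qquad
(\partial_3(v^3\zeta)|\zeta)=-(v^3\partial_3\zeta|\zeta)
=(v^h\cdot\nabla_h\zeta|\zeta).
$$
We apply Lemma \ref{Lprod}, with $q=\infty$ for $u_F$ and $q=4$ for $b$. The
integrals of these two terms over any $(0,t)$ are at most
$C\varepsilon_0\|z\|_E^2$ and $C\varepsilon_0\|\zeta\|^2_E$ in absolute value.
For small $\varepsilon_0$ the two energy identities therefore give
\begin{equation}\label{two}
\|z\|_E\lesssim\|z_0\|_{L^2}+\|g\|_{E'},\qquad
\|\partial_3z\|_E\lesssim\|\partial_3z_0\|_{L^2}+\|\partial_3g\|_{E'}.
\end{equation}
By linearity $z$ is the finite sum of the solutions $z_j$ of \eqref{vert}
with data $\Delta^v_jz_0$ and $\Delta^v_jg$. From \eqref{interp} and
\eqref{two},
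\begin{equation}\label{crit}
\|z\|_{\B E}\lesssim\sum_j\big(2^{\frac j2}\|z_j\|_E
+2^{-\frac j2}\|\partial_3z_j\|_E\big)
\lesssim\|z_0\|_{\B L^2}+\|g\|_{\B E'}.
\end{equation}
Now \eqref{lin} is \eqref{vert} with $g$ replaced by $g-J_nRz$, where
$$
Rz=v^h\cdot\nabla_hz+z^h\cdot\nabla_hu_F+z^3\dv_hG.
$$
By Lemmas \ref{Lprod} and \ref{Lfree}, $R$ has norm $\lesssim\varepsilon_0$
from $E$ to $E'$ and from $\B E$ to $\B E'$. The operator $J_n$ has norm at
most $1$ on $E'$ and $\B E'$. So $J_nRz$ is absorbed by the left side, both in
the first estimate of \eqref{two} and in \eqref{crit}. We conclude with
$\|\cdot\|_{E'}\le\|\cdot\|_{X^{1,2}}$.
\end{proof}

\section{The proof of the uniqueness}\label{S4}
Let $T<\infty$ and let $u_1,u_2\in B_p(T)$ be two solutions. Their difference
$\delta=u_2-u_1$ is a weak solution of
\begin{equation}\label{diff}
\delta_t-A\delta+\PP\dv\Phi(\delta)=0,\qquad
\Phi(z):=u_1\otimes z+z\otimes u_2.
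\end{equation}
We begin with the regularity which justifies energy estimates on $\delta$.

\begin{thm}\label{Treg}
If $\delta(0)\in L^2$, then $\delta\in E\cap C([0,T];L^2)$. If in addition
$\delta(0)\in\B L^2$, then $\delta\in\B E$.
\end{thm}
\begin{proof}
Let $q=2p$, $W=L^{q^*}_T(L^q_h(L^\infty_v))$ and
$\kappa=\|u_1\|_{Y_q}+\|u_2\|_{Y_q}$. By Lemma \ref{Lemb}, $\kappa<\infty$ and
$\delta\in W$. Since $q^*<\infty$, we can cut $[0,T]$ into finitely many
intervals on which $\kappa$ is as small as we wish. The conclusion on one
interval gives the hypothesis on the next. So we may assume that $T\le1$ and
that $\kappa$ is small.

We isolate the region $|\xi_3|\lesssim1+|\xi_h|$, where the equation is
parabolic, by
$$
Q=S^h_0S^v_1+\sum_{k\ge0}\Delta^h_kS^v_{k+2},\qquad
\mathrm{Id}-Q=\sum_{l\ge1}S^h_{l-1}\Delta^v_l,
$$
and we set
$$
h=(\mathrm{Id}-Q)\delta+e^{tA}Q\delta(0),\qquad
\mathcal Lz(t)=-\int_0^te^{(t-s)A}Q\PP\dv\Phi(z)(s)\,ds.
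$$
By Definition \ref{D1} and \eqref{heat}, $h$ has all the regularity claimed
for $\delta$.

The operator $Q\PP\dv$ maps $X^{2,2}$ into $X^{1,2}+\dv_hX^{2,2}$. By
\eqref{heat} and Lemma \ref{Lprod}, $\mathcal L$ has norm $\lesssim\kappa$ on
$E\cap C([0,T];L^2)$ and on $\B E$.

It is also small on $W$. Indeed, the kernel of $\Delta^h_kS^v_{k+2}\PP\dv$ is
$2^{4k}K_0(2^kx)$ for a fixed $K_0\in\mathcal S$. The kernel of
$S^h_0S^v_1\PP\dv$ is integrable, because its symbol is a smooth cut-off times
a smooth homogeneous function of degree one. By Bernstein's inequalities, for
$t\le1$ the norm of $e^{tA}Q\PP\dv$ from $L^{q/2}_h(L^\infty_v)$ to
$L^q_h(L^\infty_v)$ is
$$
\lesssim1+\sum_{k\ge0}2^{(1+\frac2q)k}e^{-c_0t4^k}\lesssim t^{-\frac12-\frac1q}.
$$
Convolution with $|t|^{-\frac12-\frac1q}$ maps $L^{q^*/2}(\R)$ to
$L^{q^*}(\R)$, by the Hardy-Littlewood-Sobolev inequality. Hence
$\|\mathcal Lz\|_W\le C_p\kappa\|z\|_W$, as in the isotropic argument of
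\cite{FJR}.

Duhamel's formula for $Q\delta$ reads $\delta=h+\mathcal L\delta$. To justify
it, take $\hat\phi\in\mathcal D(\R^3\setminus\{0\})$. Then
$e^{(t-s)A}Q\PP\phi$ is the curl of a Schwartz field, hence an admissible test
field. This shows that $(\delta-h-\mathcal L\delta)(t)$ is a polynomial for
almost every $t$. It lies in $L^q_h(L^\infty_v)+L^2$, so it vanishes.

Iterating, $\delta=\sum_{i<n}\mathcal L^ih+\mathcal L^n\delta$. The last term
tends to $0$ in $W$, and the series converges in the claimed spaces.
\end{proof}

The next two lemmas, one on $\R$ and one on $\R^2$, each produce one
logarithm. Functions are real valued, $N\ge2$ is a real number,
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\partial_3^2)^{1/2}$.

\begin{lem}\label{L1d}
For functions of $x_3\in\R$ the following hold.

{\rm(i)} $\|ag\|_{H^{1/2}}\lesssim\|a\|_\B\big(\sqrt N\|g\|_{H^{1/2}}
+e^{-N/2}\|g\|_{H^1}\big)$.

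{\rm(ii)} There is a bounded trilinear form $\mathcal T$ on
$\B\times H^{1/2}\times H^{1/2}$ such that, whenever $b,\partial_3b\in\B$ and
$\psi\in H^1$,
$$
\int_\R b\,\Lambda\psi\,\partial_3\psi\,dx_3=\mathcal T(\partial_3b,\psi,\psi).
$$
\end{lem}
\begin{proof}
(i) We have $\langle\xi\rangle^{1/2}\le\langle\eta\rangle^{1/2}+|\xi-\eta|^{1/2}$.
Young's inequality and \eqref{wiener} then give
$\|ag\|_{H^{1/2}}\lesssim\|a\|_\B(\|g\|_{H^{1/2}}+\|\hat g\|_{L^1})$. Cut the
integral of $|\hat g|$ at $|\xi|=e^N$ and use the Cauchy-Schwarz inequality on
each part.

(ii) Put
$m(\xi,\eta)=\dfrac{\eta\langle\xi\rangle-\xi\langle\eta\rangle}{2(\xi-\eta)}$
and
$$
\mathcal T(a,g_1,g_2)=\frac1{4\pi^2}\iint m(\xi,\eta)\,\hat a(\xi-\eta)\,
\hat g_1(\eta)\,\overline{\hat g_2(\xi)}\,d\xi\,d\eta.
$$
Apply Plancherel's formula to $\int(b\,\partial_3\psi)\Lambda\psi$ and to
$\int(b\,\Lambda\psi)\partial_3\psi$, and take the mean: this gives the
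identity. The numerator of $m$ equals
$(\eta-\xi)\langle\xi\rangle+\xi(\langle\xi\rangle-\langle\eta\rangle)$, so
$|m|\le\langle\xi\rangle$. As $m$ is symmetric,
$|m|\le\langle\xi\rangle^{1/2}\langle\eta\rangle^{1/2}$. Thus $\mathcal T$ is
bounded, by Young's inequality and \eqref{wiener}.
\end{proof}

\begin{lem}\label{L2d}
For $\sigma,\theta\in H^1(\R^2)$, with all norms taken in $L^2(\R^2)$,
$$
\|\sigma\theta\|^2\lesssim\log N\,\|\nabla\sigma\|^2\|\theta\|^2
+N^{-1}\|\sigma\|\,\|\nabla\sigma\|\,\|\theta\|\,\|\nabla\theta\|.
$$
\end{lem}
\begin{proof}
By dilation and homogeneity we may assume $\|\sigma\|=\|\nabla\sigma\|=1$.
Write $\sigma=\sigma_1+\sigma_2$, with spectra in $|\xi|\le N$ and $|\xi|>N$.
The Cauchy-Schwarz inequality gives
$\|\sigma_1\|^2_{L^\infty}\lesssim\int_{|\xi|\le N}\langle\xi\rangle^{-2}d\xi
\lesssim\log N$. Ladyzhenskaya's inequality
$\|\theta\|_{L^4}^2\lesssim\|\theta\|\|\nabla\theta\|$, applied also to
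$\sigma_2$, gives $\|\sigma_2\|_{L^4}^2\lesssim N^{-1}$. We conclude by
H\"older's inequality.
\end{proof}

\begin{proof}[Conclusion of the proof of the uniqueness]
Let $u_1=u_F+w$ be the solution of Theorem \ref{Tex}, and let
$u_2\in B_p(T)$ be any solution with the same data. By Theorem \ref{Treg},
$\delta\in E\cap\B E$. Put $\psi=\Lambda^{-1}\delta$ and
$$
y=\|\delta\|^2_{L^2_h(H^{-1/2}_v)},\qquad
D=\|\nabla_h\delta\|^2_{L^2_h(H^{-1/2}_v)},\qquad
M=\|\delta\|_{L^2}^2+\|\nabla_h\delta\|^2_{L^2}.
$$
By Lemmas \ref{Lprod} and \ref{Lemb}, $\Phi(\delta)\in X^{2,2}$, so
$\delta_t\in L^2_T(H^{-1}(\R^3))$. The field $\psi$ is divergence free and
lies in $L^2_T(H^1(\R^3))$. Hence $y$ is absolutely continuous, and testing
\eqref{diff} with $\psi$ gives, for almost every $t$,
\begin{equation}\label{en}
\tfrac12y'+D\le\sum_{i=1,2}(u_1^i\delta+\delta^iu_2|\partial_i\psi)
+(\delta^3u_2|\partial_3\psi)+(u_1^3\Lambda\psi|\partial_3\psi).
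\end{equation}

\textit{Step 1. The vertical variable.} Let $g=(\nabla_h\psi,\delta^3)$.
Taking norms in $x_3$ only, define three functions of $(t,x_h)$:
$$
\rho=\|u_1\|_\B+\|u_2\|_\B,\qquad\theta=\|\delta\|_{H^{-1/2}_v},\qquad
\gamma=\sqrt N\|g\|_{H^{1/2}_v}+e^{-N/2}\|g\|_{H^1_v}.
$$
We claim that each term on the right of \eqref{en} is
$\lesssim\int\rho\,\theta\,\gamma\,dx_h$.

All terms but the last pair $\delta$ or $\partial_3\psi$, whose $H^{-1/2}_v$
norms are at most $\theta$, with a component of $u_1$ or $u_2$ times a
component of $g$. For them the claim is Lemma \ref{L1d}(i). For the last term
we apply Lemma \ref{L1d}(ii) to each component of $\psi$, use
$\partial_3u_1^3=-\dv_hu_1^h$, and integrate by parts in $x_h$:
$$
(u_1^3\Lambda\psi|\partial_3\psi)=\sum_{i=1,2}\int_{\R^2}
\big(\mathcal T(u_1^i,\partial_i\psi,\psi)
+\mathcal T(u_1^i,\psi,\partial_i\psi)\big)dx_h.
$$
This is legitimate since $u_1$ and $\nabla_hu_1$ lie in
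$L^\infty_h(\B)+L^2_h(\B)$ for almost every $t$. As
$\|\psi\|_{H^{1/2}_v}=\theta$, the claim follows.

Because $\dv\delta=0$, we have
$\|\delta^3\|^2_{H^s_v}=\|\delta^3\|^2_{H^{s-1}_v}
+\|\dv_h\delta^h\|^2_{H^{s-1}_v}$. Taking $s=\frac12$ and $s=1$, we get
$\|\gamma\|^2_{L^2_h}\lesssim N(y+D+e^{-N}M)$. So \eqref{en} and Young's
inequality yield
\begin{equation}\label{en2}
y'+D\le y+e^{-N}M+CN\|\rho\theta\|^2_{L^2_h}.
\end{equation}

\textit{Step 2. The horizontal variables.} We have $\rho\le2(\rho_F+\sigma)$,
where $\rho_F=\|u_F\|_\B$ and $\sigma=\|w\|_\B+\|\delta\|_\B$. By Lemma
\ref{Lfree}, $\rho_F\in L^2_T(L^\infty_h)$. The gradient of a norm is bounded
by the norm of the gradient, and $w,\delta\in\B E$. Therefore
$$
\sigma\in L^\infty_T(L^2_h),\qquad\nabla_h\sigma\in L^2_T(L^2_h),\qquad
\|\theta\|^2_{L^2_h}=y,\qquad\|\nabla_h\theta\|_{L^2_h}^2\le D.
$$
By Lemma \ref{L2d},
$$
N\|\rho\theta\|^2_{L^2_h}\lesssim
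N\log N\big(\|\rho_F\|^2_{L^\infty_h}+\|\nabla_h\sigma\|_{L^2_h}^2\big)y
+\|\sigma\|_{L^2_h}\|\nabla_h\sigma\|_{L^2_h}\sqrt{yD}.
$$
We insert this in \eqref{en2} and absorb $D$. For almost every $t$, and then
for all $N\ge2$,
\begin{equation}\label{osg}
y'\le K(t)\big(yN\log N+e^{-N}\big),
\end{equation}
where
$$
K=C\Big(1+M+\|\rho_F\|^2_{L^\infty_h}
+\big(1+\|\sigma\|^2_{L^2_h}\big)\|\nabla_h\sigma\|^2_{L^2_h}\Big)\in L^1(0,T).
$$

\textit{Step 3. Osgood's argument.} Suppose that $y\le e^{-3}$ on $[0,T_1]$.
For $0<\varepsilon\le e^{-3}$, choose $N(t)=-\log(y(t)+\varepsilon)\ge2$ in
\eqref{osg}. This gives $-N'\le2KN\log N$, and since $y(0)=0$,
$$
\log\log N(t)\ge\log\log\log\frac1\varepsilon-2\int_0^TK\,ds,
\qquad t\le T_1.
$$
Letting $\varepsilon\to0$, we find $y=0$ on $[0,T_1]$. The continuous function
$y$ can thus never reach $e^{-3}$, and $u_1=u_2$ on $[0,T]$.
\end{proof}

\section{Continuous dependence}\label{S5}
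\begin{proof}[Proof of \eqref{stab}]
It suffices to treat finite $T$. Let $\nu=\min(1,\nu_3)>0$ and
$a(t)=\sum_{i=1,2}\|u_i(t)\|_{L^{2p}_h(L^\infty_v)}$. By Theorem \ref{Treg}
and Lemma \ref{Lprod}, $\delta\in L^2_T(H^1(\R^3))$ and
$\Phi(\delta)\in X^{2,2}$, so we may test \eqref{diff} with $\delta$. Using
\eqref{GN} with $m=\frac{2p}{p-1}$ and then Young's inequality, we get
\begin{align*}
\frac12\frac d{dt}\|\delta\|^2_{L^2}+\nu\|\nabla\delta\|^2_{L^2}
&\le Ca\,\|\delta\|_{L^2}^{1-\frac1p}\|\nabla\delta\|_{L^2}^{1+\frac1p}\\
&\le\nu\|\nabla\delta\|^2_{L^2}
+C\nu^{-\frac{p+1}{p-1}}a^{\frac{2p}{p-1}}\|\delta\|_{L^2}^2.
\end{align*}
By Lemma \ref{Lemb} and \eqref{wiener}, the norm of $a$ in
$L^{2p/(p-1)}(0,T)$ is at most $C_p(\|u_1\|_{B_p(T)}+\|u_2\|_{B_p(T)})$.
Gronwall's lemma gives \eqref{stab}, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
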